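# Sharp Regret Bounds for Multi-agent Adaptive Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a principal who pays $N$ rational agents to label $T$ tasks from an alphabet of size $d$. The principal does not know the agents' beliefs, yet with probability $1-\varepsilon$ must keep them working and truthful in every round. Han, Simchi-Levi, Tan and Zhao (2025) placed the excess payment between $\Omega(N\sqrt T)$ and $O(N\sqrt T\log(N\log T/\varepsilon))$, and conjectured that their upper bound is optimal in $d$.

We determine the minimax regret up to a universal constant. Its leading term is $cN\sqrt{dT\log(Nd/\varepsilon)}/\lambda$, where $c$ is the cost of effort and $\lambda$ measures the separation of beliefs. This closes the logarithmic gap and refutes the conjecture. We also find the exact constant on each instance $p$. As $\varepsilon\to0$, the optimal regret is $(2W(p)+o(1))\sqrt{2T\log(1/\varepsilon)}$, where $W(p)$ is computed from the feasible rewards of least variance. Our mechanism needs neither invertible beliefs nor prior bounds on the instance.

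## 1 Introduction

Mechanism design can often buy private information at cost. If the joint law of the agents' observations is known, a reward that compares each report with a peer's report can induce effort and honesty while leaving no rent (Crémer and McLean 1988; Miller et al. 2005). Such rewards are fragile, because their participation constraints hold with equality.

Online learning offers a way to do without the known law. The principal estimates it from past reports and pays a premium against the estimation error. The premium must be large enough in every round, since one bad reward may corrupt the data on which later rewards depend.

Han, Simchi-Levi, Tan and Zhao (2025) formulated this problem and proposed the Distributionally Robust Adaptive Mechanism (DRAM). With probability $1-\varepsilon$, DRAM is truthful throughout and has regret $O(N\sqrt T\log(N\log T/\varepsilon))$. They also proved a lower bound of $\Omega(N\sqrt T)$. DRAM requires invertible belief matrices and takes bounds on the instance as inputs. The hidden constants in its guarantee grow at least linearly in $d$. In this work we determine what the premium has to be.

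### 1.1 Our Contribution

Let $L=\log(Nd/\varepsilon)$. Let $\rho$ bound the label frequencies from below, and let $A\ge c$ be the excess cost of verifying one agent for one round, as in DRAM's warm start.

**The minimax regret.** For all horizons and all $d\ge6$, the minimax regret is, up to universal constants,
$$N\min\Big\{AT,\ \frac{AL}{\rho\lambda^2}+\frac{c\sqrt{dTL}}{\lambda}\Big\}.$$
The $\sqrt T$ term is tight for every $d\ge2$ (Theorems 4 and 5). Thus the $\log\log T$ in DRAM's bound can be removed, a factor $\sqrt{\log(Nd/\varepsilon)}$ cannot, and the dependence on the alphabet is $\sqrt{d\log d}$.

**The exact constant.** We define an instance quantity $W(p)$ by small quadratic programs. With a known horizon and $\varepsilon\to0$, the optimal regret is $(2W(p)+o(1))\sqrt{2T\log(1/\varepsilon)}$. With an unknown horizon and fixed $\varepsilon$, the same constant is optimal at almost every instance, with $\log\log T$ in place of $\log(1/\varepsilon)$ (Theorem 7).

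**The weakest condition on beliefs.** We replace invertibility by the convex independence condition of Crémer and McLean. Where this condition fails, regret is linear (Proposition 6).

### 1.2 Related Work

#### 1.2.1 Adaptive mechanism design

The closest work is Han et al. (2025). The model, the warm start, and the plan of solving a robust program over shrinking ambiguity sets are theirs. Their safety margins follow Zhao et al. (2024). Chen et al. (2023) and Cacciamani et al. (2023) learn scoring rules online under other objectives and constraints.

#### 1.2.2 Peer prediction and correlated types

Jurca and Faltings (2006) minimize peer-prediction payments by linear programming. Fu et al. (2014) and Albert et al. (2022) study surplus extraction from samples, and separation between beliefs is central in the latter. Multi-task mechanisms pay on batches of tasks instead of learning the law (Kong 2024; Aznag et al. 2026).

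#### 1.2.3 Robust optimization and sequential inference

Norm-ball ambiguity sets (Staib and Jegelka 2019) and the link between divergence balls and variance (Duchi et al. 2021) are known tools. So is spreading a failure probability over geometric epochs (Howard et al. 2021). Our lower bounds build on the methods of Le Cam and Assouad and on the change of measure of Lai and Robbins (1985). The iterated-logarithm barrier in sequential testing goes back to Farrell (1964).

## 2 Problem Formulation

There are $N\ge2$ risk-neutral, myopic agents and a label set $\mathcal Y$ of size $d\ge2$. The observation profiles $X_t\in\mathcal Y^N$ are i.i.d. from an unknown law $p$, the *instance*. An agent pays $c>0$ to see her own observation. We assume $\pi_{ix}=\mathbb P(X_i=x)>0$ for all $i$ and $x$. The *latent-label model* is the special case in which observations are independent given a true label $Y_t\in\mathcal Y$.

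Agent $i$ is scored against the reports of a nonempty reference set $S_i\subseteq[N]\setminus\{i\}$. DRAM uses a single reference agent, while $S_i=[N]\setminus\{i\}$ allows every reward. Let $B_{ix}$ be the law of $X_{S_i}$ given $X_i=x$, and let $B_{i\varnothing}$ be its unconditional law. These are row vectors of length $m=d^{|S_i|}$. Put $\mathcal Y_\varnothing=\mathcal Y\cup\{\varnothing\}$ and $\pi_{i\varnothing}=1$. We drop the index $i$ when it is fixed.

The reward for reporting $z$ is a vector $r\in\mathbb R^m$. Set $c_x=c$ for $x\in\mathcal Y$ and $c_\varnothing=0$. Following Han et al., the reward is *feasible* if
$$B_zr\ge c,\qquad B_xr\le c_x\quad\text{for all }x\in\mathcal Y_\varnothing\setminus\{z\}.\tag{1}$$
Thus honest work covers its cost, lying earns at most that cost, and shirking earns at most zero.

Before each round, a possibly randomized policy does one of two things for each agent. It announces a reward $r_{izt}$ for every report $z$, or it *verifies* her. Verification elicits a truthful report at excess cost $A\ge c$. It models DRAM's fact-checking rounds, whose truthfulness is also a hypothesis of DRAM's theorem. Any true label that it reveals is treated as a draw from a fixed kernel given $X_t$.

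A round is *safe* if all announced rewards are feasible. Agents are truthful until the first unsafe round, so we may compute all probabilities under truthful play. Let $F_p$ be the event that all rounds are safe. A policy is *$\varepsilon$-safe at $p$* if $\mathbb P_p(F_p)\ge1-\varepsilon$. Throughout, $0<\varepsilon\le1/4$.

Agent $i$'s regret in round $t$ is $A$ if she is verified, and otherwise her expected excess payment $\sum_z\pi_{iz}(B_{iz}r_{izt}-c)$. Let $\mathrm{Reg}_T$ be the sum over agents and rounds. On $F_p$ every term is nonnegative. DRAM's theorem bounds expected regret conditional on a likely event, so we define
$$\mathcal R_T(p)=\inf\big\{\mathbb E_p[\mathrm{Reg}_T\mid G]:\ G\subseteq F_p,\ \mathbb P_p(G)\ge1-\varepsilon\big\},$$
with $\inf\emptyset=\infty$. The letters $C$ and $\kappa$ denote positive universal constants, and $\|\cdot\|$ is the Euclidean norm. All proofs are in the appendix.

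## 3 Mechanism Design without Common Knowledge

### 3.1 Single-round Mechanisms of Least Variance

Define the *margin*
$$\lambda_{iz}=\operatorname{dist}\big(B_{iz},\ \operatorname{conv}\{B_{ix}:x\in\mathcal Y_\varnothing\setminus\{z\}\}\big).$$
An instance is *separated* if all margins are positive. This is the Crémer–McLean condition that no belief is a mixture of the agent's other beliefs. For a separated instance, put
$$\sigma_{iz}=\min\{\operatorname{sd}_{B_{iz}}(r):r\text{ is feasible for }(i,z)\},$$
$$W(p)=\sum_{i,z}\sqrt{\pi_{iz}}\,\sigma_{iz},\qquad H(p)=\sum_{i,z}\frac{\sqrt{\pi_{iz}}}{\lambda_{iz}}.$$

**Lemma 1 (Margins and least-variance rewards).**

1. If the belief matrix $\mathbf B=(B_x)_{x\in\mathcal Y}$ is square and invertible, then $\lambda_z\ge(1-\pi_z)/\|\mathbf B^{-1}\|_2$.
2. If $\lambda_z>0$, there is a unit vector $u$ with $(B_z-B_x)u\ge\lambda_z$ for all $x\in\mathcal Y_\varnothing\setminus\{z\}$. The minimum $\sigma_z$ is attained by a reward $r^*$ with $B_zr^*=c$. Every feasible $r$ satisfies $\operatorname{Cov}_{B_z}(r^*,r)\ge\sigma_z^2$.

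Separation is strictly weaker than invertibility. For example, the four beliefs $(e_x+e_{x+1})/2$, $x\in\mathbb Z/4$, are separated but linearly dependent.

### 3.2 Distributionally Robust Mechanisms with Ellipsoidal Ambiguity

Fix an agent, the data of $t$ rounds, and a level $\ell\ge1$. Let $n_x$ count her reports of $x$, with $n_\varnothing=t$. Let $\hat B_x$ be the empirical version of $B_x$. Put
$$\eta_x=2\sqrt{\ell/n_x},\qquad\beta=(\sqrt m+\sqrt\ell)^2,$$
$$\mathcal K_x=\Big\{v\in\mathbb R^m:\ \sum_yv_y=0,\quad\|v\|\le\eta_x,\quad\sum_y\frac{v_y^2}{\hat B_{xy}+\eta_x}\le\frac{2\beta}{n_x}\Big\}.$$
The radius of the ball does not depend on $m$, which will give the minimax rate. The ellipsoid reflects the variance, which will give the exact constant.

**Lemma 2 (Coverage).** Given $n_x>0$, with probability at least $1-2e^{-\ell}$,
$$\|B_x-\hat B_x\|\le\eta_x\quad\text{and}\quad n_x\operatorname{KL}(\hat B_x\|B_x)\le\beta.\tag{2}$$
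On this event,
$$\sum_y\frac{(B_{xy}-\hat B_{xy})^2}{\hat B_{xy}+\eta_x}\le2\operatorname{KL}(\hat B_x\|B_x),$$
so $B_x-\hat B_x\in\mathcal K_x$. Moreover, $n_x\|B_x-\hat B_x\|^2+n_x\operatorname{KL}(\hat B_x\|B_x)$ has mean at most $m$.

Let $w_x(r)=\max_{v\in\mathcal K_x}v\cdot r$. This seminorm vanishes exactly on constant vectors. For each report $z$ we solve the second-order cone program
$$\begin{aligned}\min_r\ \ &\hat B_zr\\ \text{s.t.}\ \ &c+w_z(r)\le\hat B_zr\le3c/2,\\ &\hat B_xr+w_x(r)\le c_x\quad\text{for all }x\in\mathcal Y_\varnothing\setminus\{z\}.\end{aligned}\tag{3}$$
Its feasible region is compact.

**Lemma 3 (Cost of robustness).** Suppose $B_x-\hat B_x\in\mathcal K_x$ for all $x\in\mathcal Y_\varnothing$.

1. Every $r$ that satisfies the constraints of (3) is feasible. If $B_z-\hat B_z\in\xi\mathcal K_z$, then $B_zr-c\le(1+\xi)(\hat B_zr-c)$.
2. Suppose a vector $s$ satisfies $w_z(s)\le c/2$ and
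$$(B_z-B_x)s\ge c-c_x+2w_z(s)+2w_x(s)\quad\text{for all }x\in\mathcal Y_\varnothing\setminus\{z\}.$$
Then (3) has a solution, and its value is at most $c+w_z(s)$.

Only the width $w_z$ in the direction of the reward is paid for. The other widths need only be small.

## 4 Adaptive Mechanism Design

**Algorithm 1: Ellipsoidal DRAM (E-DRAM).**

*Input:* $c$, $\varepsilon$, a horizon $T\le\infty$, and an initial length $t_0$ (by default $t_0=1$).

1. Verify everyone in rounds $1,\dots,t_0$. Let $j^*$ be the largest $j$ with $2^jt_0<T$, and let $j^*=\infty$ if $T=\infty$.
2. For $0\le j\le j^*$, *stage $j$* consists of rounds $2^jt_0+1,\dots,2^{j+1}t_0$. Put
$$a_j=3+\min\{j,\,j^*-j\},\qquad L_j=\log\frac{14Nd\,a_j\log^2a_j}{\varepsilon},$$
$$M_j=\lceil L_j\rceil,\qquad\ell_j=L_j+\log M_j.$$
3. The checkpoints of stage $j$ are the times $\lfloor2^jt_0(1+k/M_j)\rfloor$ for $0\le k<M_j$. After each checkpoint, solve (3) at level $\ell_j$ for every agent and report.
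4. Until the next checkpoint, offer each agent her $d$ solutions. Verify her instead if one of her counts is zero or one of her programs has no solution.

The schedule spends its failure probability at both ends of the horizon. The early stages decide when verification stops, and the late stages carry most of the regret.

**Theorem 4 (Regret upper bound of E-DRAM).** *E-DRAM is $\varepsilon$-safe at every instance. Suppose that all $\pi_{iz}\ge\rho$ and all $\lambda_{iz}\ge\lambda>0$. Put*
$$\tau=\frac{L}{\rho\lambda^2},\qquad\tau'=\frac{L+\log\log(16/(\rho\lambda))}{\rho\lambda^2}.$$
*Let $T<\infty$ and $t_0=1$. On an event $G\subseteq F_p$ of probability at least $1-\varepsilon$, each agent is verified in at most $C\tau'$ rounds, and*
$$\mathrm{Reg}_T\le\min\big\{NAT,\ CNA\tau'+C\,c\,H(p)\sqrt{TL}\big\},\qquad H(p)\le\frac{N\sqrt d}{\lambda}.$$
*With $t_0=\lceil\tau\rceil$, the same holds with $\tau$ in place of $\tau'$.*

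### 4.1 Regret Lower Bound of Adaptive Mechanism Design

Let $\mathcal P(\rho,\lambda)$ be the class of instances, each given with one reference agent per agent, in which all $\pi_{iz}\ge\rho$ and all $\lambda_{iz}\ge\lambda$. Put
$$\mathcal R^*=\inf_{\text{policies}}\ \sup_{p\in\mathcal P(\rho,\lambda)}\mathcal R_T(p).$$
Here a policy may base each reward on the reports of all agents.

**Theorem 5 (Minimax regret).** *There is a universal $\lambda_0>0$ such that the following holds for all $N\ge2$, $T\ge1$, $0<\rho\le1/d$ and $0<\lambda\le\lambda_0$.*

1. *For $d\ge2$, we have $\mathcal R^*\ge\kappa\,cN\min\{T,\sqrt{dTL}/\lambda\}$.*
2. *For $d\ge6$, we have $\mathcal R^*\ge\kappa\,AN\min\{T,\tau\}$.*

*Consequently, for $d\ge6$,*
$$\mathcal R^*\asymp N\min\Big\{AT,\ A\tau+\frac{c\sqrt{dTL}}{\lambda}\Big\}.$$
*For every $d\ge2$, we have $\mathcal R^*\asymp cN\sqrt{dTL}/\lambda$ once $T\ge(A/c)^2\tau/(\rho d)$.*

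*Both lower bounds hold within the latent-label model, on instances with invertible belief matrices and truthful fact-checking. They hold even if the principal sees every true label.*

The factor $\sqrt{\log(Nd)}$ does not follow from adding two-point bounds over agents. A reward may depend on other agents' reports, so a policy could try to make all its errors happen together. Lemma 8 shows that this does not help.

**Proposition 6 (Separation is necessary).** *If $p$ is not separated, every policy that is $\varepsilon$-safe on a neighbourhood of $p$ has $\mathcal R_T(p)\ge(1-2\varepsilon)AT$.*

In Proposition 6 and in the next theorem, the reference sets are fixed and policies use them. Taking $S_i=[N]\setminus\{i\}$ covers all policies. Neighbourhoods are taken in $\Delta(\mathcal Y^N)$.

### 4.2 The Exact Constant

**Theorem 7 (Instance optimality).** *Run E-DRAM with $t_0=1$.*

**(a) Known horizon.** *Let $T\to\infty$ and $\varepsilon=\varepsilon_T\to0$, with $\log(1/\varepsilon)=o(T)$. At every separated $p$, E-DRAM has*
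$$\mathcal R_T(p)\le(2W(p)+o(1))\sqrt{2T\log(1/\varepsilon)}.$$
*Every sequence of policies that are $\varepsilon$-safe on a fixed neighbourhood of $p$ has*
$$\mathcal R_T(p)\ge(2W(p)-o(1))\sqrt{2T\log(1/\varepsilon)}.$$

**(b) Unknown horizon.** *Fix $\varepsilon$, and let $F_p$ require safety forever. At every separated $p$, E-DRAM with infinite horizon has*
$$\limsup_{T\to\infty}\frac{\mathcal R_T(p)}{\sqrt{2T\log\log T}}\le2W(p).$$
*For every policy, this limit superior is at least $2W(p)$ at Lebesgue-almost every separated $p$.*

**Example (Image labeling).** In the running example of Han et al., two agents see a balanced binary label with accuracy $0.9$, and $c=0.1$. Each agent expects agreement with probability $0.82$. Feasibility forces the rewards for agreement and disagreement to differ by at least $c/0.32=5/16$, and this gap is attained. Hence every $\sigma_{iz}$ equals $\frac5{16}\sqrt{0.82\cdot0.18}$, and the optimal regret in (a) is about $0.96\sqrt{T\log(1/\varepsilon)}$.

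### 4.3 Discussions

**The conjecture on the alphabet size.** DRAM's total-variation radius after $t$ rounds is at least of order $\sqrt{d/(\rho t)}\ge d/\sqrt t$. Its regret bound sums the resulting safety margins, so it is at least of order $cN\|\mathbf B^{-1}\|_2\,d\sqrt T$.

When no label has frequency above $1/2$, Lemma 1 and Theorem 4 give a leading term of order $cN\|\mathbf B^{-1}\|_2\sqrt{dTL}$. DRAM's bound is therefore not optimal in $d$ up to logarithms. The $\sqrt d$ that Han et al. expected from distribution estimation is the right power, but it comes from having $d$ participation constraints with about $t/d$ samples each.

**DRAM's own conditioning parameter.** The instances in part 1 of Theorem 5 have uniform marginals and $\|\mathbf B^{-1}\|_2\le1/\lambda$. So the leading term is also minimax optimal over the class defined by these conditions.

## 5 Conclusions

The cost of learning a truthful mechanism is governed by the Euclidean separation of beliefs in the worst case, and by the least variance of a feasible reward on a given instance. E-DRAM is optimal in both senses.

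Three refinements remain open. We have not found the exact constant when the horizon is known and $\varepsilon$ is fixed. The constant of Theorem 7 might be lowered for $N\ge3$ by a policy that only has to be safe within the latent-label model. Finally, we have matched the lower-order verification term only for $d\ge6$.

# Appendix

## A Deferred Proofs

### A.1 Proof of Lemma 1

Since $B_\varnothing=\sum_x\pi_xB_x$, every point of the convex hull is a mixture of the rows of $\mathbf B$ with weight at most $\pi_z$ on $B_z$. Its difference from $B_z$ is $v^\top\mathbf B$ for some $v$ with $v_z\ge1-\pi_z$. This has norm at least $(1-\pi_z)/\|\mathbf B^{-1}\|_2$, which proves part 1.

For part 2, let $u$ be the unit vector pointing from the nearest point of the hull to $B_z$. The reward $c+(c/\lambda_z)(u-B_zu)$ is feasible, so the feasible rewards form a nonempty polyhedron. The standard deviation is the norm of a linear image of $r$. Linear images of polyhedra are closed, so the minimum is attained.

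Subtracting the constant $B_zr^*-c\ge0$ preserves feasibility and variance. The first-order condition at $r^*$ is $\operatorname{Cov}_{B_z}(r^*,r-r^*)\ge0$ for every feasible $r$. ∎

### A.2 Proof of Lemma 2

Write $n=n_x$, $b=B_x$ and $\hat b=\hat B_x$. We have $\mathbb E\|\hat b-b\|^2\le1/n$, and changing one sample moves $\|\hat b-b\|$ by at most $\sqrt2/n$. By McDiarmid's inequality, $\|\hat b-b\|\le(1+\sqrt\ell)/\sqrt n\le\eta_x$ except with probability $e^{-\ell}$.

Agrawal (2020, Theorem 1.3 of the arXiv version) proves that
$$\mathbb E\exp\big(\theta n\operatorname{KL}(\hat b\|b)\big)\le(1-\theta)^{-(m-1)}\qquad(0\le\theta<1).$$
Take $\theta=\sqrt\ell/(\sqrt m+\sqrt\ell)$. Then
$$\mathbb P(n\operatorname{KL}>\beta)\le e^{-\ell-\sqrt{m\ell}}\big(1+\sqrt{\ell/m}\big)^m\le e^{-\ell}.$$

By Taylor's theorem, $x\log(x/y)-x+y\ge(x-y)^2/(2\max\{x,y\})$. On the event (2), $\max\{\hat b_y,b_y\}\le\hat b_y+\eta_x$. Summing over coordinates gives the stated inequality. Finally, $n\,\mathbb E\operatorname{KL}\le n\,\mathbb E\chi^2\le m-1$. ∎

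### A.3 Proof of Lemma 3

We have $|(B_x-\hat B_x)r|\le w_x(r)$, so the constraints of (3) imply (1). Also
$$(B_z-\hat B_z)r\le\xi w_z(r)\le\xi(\hat B_zr-c),$$
which proves part 1.

For part 2, take $r=s+c-\hat B_zs+w_z(s)$. Then $\hat B_zr=c+w_z(r)\le3c/2$. For $x\ne z$,
$$\hat B_xr+w_x(r)\le c-(B_z-B_x)s+2w_z(s)+2w_x(s)\le c_x.\qquad∎$$

### A.4 Proof of Theorem 4

**Safety.** Let $G$ be the event that, at every checkpoint $t$ and for all $i$ and $x\in\mathcal Y_\varnothing$, the bounds (2) hold whenever $n_x>0$, and
$$n_x\ge t\pi_x-\sqrt{2t\pi_x\ell},\tag{4}$$
where $\ell$ is the level of the checkpoint. By Chernoff's bound, (4) fails with probability at most $e^{-\ell}$. Hence
$$\mathbb P(G^c)\le3N(d+1)\sum_jM_je^{-\ell_j}\le\frac{4.5\,\varepsilon}{14}\cdot2\sum_{a\ge3}\frac1{a\log^2a}\le\varepsilon,$$
because the last sum is at most $1/\log2$. By Lemma 3, $G\subseteq F_p$. On $G$, an unverified agent has regret at most $c\le A$ per round, so $\mathrm{Reg}_T\le NAT$.

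**Warm start.** We have $\ell_j\le2L_j\le6(L+\log a_j)$. Call stage $j$ *mature* if $2^jt_0\ge512\ell_j/(\rho\lambda^2)$. An immature stage satisfies
$$2^jt_0<\frac{3072\,(L+\log(j+3))}{\rho\lambda^2}.$$
If $t_0=\lceil\tau\rceil$, this forces $j\le C$. If $t_0=1$, taking logarithms gives $j\le C\log(16L/(\rho\lambda))$, and substituting back gives $2^j\le C\tau'$. So the initial rounds and the immature stages have total length at most $C\tau$ and $C\tau'$ respectively.

**Mature stages.** Work on $G$ at a checkpoint $t$ of a mature stage. Since $\lambda\le\sqrt2$, inequality (4) gives $n_x\ge t\pi_x/2$. Therefore
$$\eta_x\le2\sqrt{2\ell_j/(t\pi_x)}\le\lambda/8.$$
Take $s=2cu/\lambda_z$, with $u$ from Lemma 1. Then $(B_z-B_x)s\ge2c$ for $x\neq z$, and $w_x(s)\le\eta_x\|s\|\le c/4$ for all $x$. So part 2 of Lemma 3 applies and nobody is verified. By part 1 with $\xi=1$,
$$B_zr-c\le2w_z(s)\le\frac{4c\eta_z}{\lambda_z}\le\frac{12c}{\lambda_z}\sqrt{\frac{\ell_j}{t\pi_z}}.$$
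Weight this by $\pi_z$ and sum over reports, agents and rounds. The regret of the stage is at most
$$12\,cH(p)\sqrt{2^jt_0\,\ell_j}.\tag{5}$$

Put $g=j^*-j$. Then $2^jt_0\le2^{-g}T$ and $a_j\le3+g$. The sum of (5) is therefore at most
$$C\,cH(p)\sqrt T\sum_{g\ge0}2^{-g/2}\sqrt{L+\log(3+g)}\le C\,cH(p)\sqrt{TL}.$$
Finally, $\sum_z\sqrt{\pi_{iz}}\le\sqrt d$ gives $H(p)\le N\sqrt d/\lambda$. ∎

### A.5 Proof of the Lower Bound (Theorem 5)

For $\theta\in\{+,-\}^K$, let $\theta^k$ denote $\theta$ with coordinate $k$ flipped. Put $\omega=\min\{1/2,\,32\varepsilon/K\}$.

**Lemma 8 (Simultaneous two-point bound).** *Under $\mathbb P_\theta$, let the data be $(D_0,D_1,\dots,D_K)$, where the law of $D_0$ does not depend on $\theta$. Given $D_0$, let $D_1,\dots,D_K$ be independent, with the law of $D_k$ depending only on $\theta_k$. Suppose its two possible laws are mutually absolutely continuous, and that their divergence $\operatorname{KL}(+\|-)$, averaged over $D_0$, is at most $\frac1{32}\log(1/\omega)$.*

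*Let $F_\theta$ and $G_\theta$ have $\mathbb P_\theta$-probability at least $1-\varepsilon$. Suppose $F_\theta$ is determined by the data, while $G_\theta$ may depend on further observations. Then for some $\theta$,*
$$\sum_{k:\,\theta_k=+}\mathbb P_\theta(G_\theta\cap F_{\theta^k})\ge K/16.$$

*Proof.* Draw $\theta$ uniformly. Let $Q_k$ be the conditional likelihood ratio of $-$ to $+$ for $D_k$. The function $f(x)=x-1-\log x$ is nonnegative, and $\mathbb E[f(Q_k)\mid\theta_k=+]$ is the averaged divergence. For $x\le\omega$ we have $f(x)\ge\frac14\log(1/\omega)$. Markov's inequality gives
$$\mathbb P(\theta_k=+,\ Q_k\ge\omega)\ge7/16.$$

Define
$$Z_k=\mathbf 1\{\theta_k=-,\ Q_k\ge\omega\}\,\frac{\omega}{Q_k},\qquad Z=\sum_kZ_k.$$
Given $D_0$, the $Z_k$ are independent, lie in $[0,1]$, and have means at most $\omega/2$. Changing measure in coordinate $k$ gives
$$\sum_k\mathbb P(\theta_k=+,\ Q_k\ge\omega,\ F_{\theta^k}^c)=\omega^{-1}\,\mathbb E[Z\mathbf 1_{F_\theta^c}].\tag{6}$$

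We claim that (6) is at most $K/4$. If $\omega=1/2$, it is at most $2\sum_k\mathbb P(\theta_k=-,F_\theta^c)\le K\varepsilon$. Otherwise, the conditional mean and variance of $Z$ are at most $K\omega/2=16\varepsilon$. By Cauchy–Schwarz,
$$\mathbb E[Z\mathbf 1_{F_\theta^c}]\le16\varepsilon\cdot\varepsilon+\sqrt{16\varepsilon\cdot\varepsilon}\le8\varepsilon=K\omega/4,$$
which proves the claim.

Also $\mathbb P(\theta_k=+,G_\theta^c)\le1/8$. So the average over $\theta$ of the sum in the lemma is at least $K(\frac7{16}-\frac14-\frac18)=K/16$. ∎

**The instances.** Partition $\mathcal Y$ into blocks of size $b\in\{2,3\}$ and some singletons. Number the labels of each block $1,\dots,b$. Let the true label $Y$ have a law $q$ that is constant on each block and at most $1/3$ on each singleton. Agent 1 sees $X_1=Y$. She is everyone's reference, and her own reference is agent 2.

Put $\phi=1/(2b)$ and $\mu=(\frac1{2b},\frac1b,\dots,\frac1b)\in\mathbb R^b$. Let $\nu$ be the law that puts the $q$-mass of each block on its first label and agrees with $q$ on singletons. For each agent $i\ge2$ and each block, choose a $b\times b$ matrix $V$ of rank $b-1$, with zero row and column sums and entries at most $1/12$ in absolute value. Given $Y=y$, the agents observe independently with
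$$p_i(x\mid y)=\phi\,\nu(x)+\begin{cases}\mu_x+V_{xy}&\text{if $x$ and $y$ are in the same block},\\1-\phi&\text{if $x=y$ is a singleton},\\0&\text{otherwise.}\end{cases}$$

Every $X_i$ has law $q$. Let $U$ be the uniform law on a block and $V_x$ the $x$th row of its matrix. By Bayes' rule, agent $i$'s beliefs about $Y$ after seeing a label of this block, or a singleton $*$, are
$$B_1=\tfrac12q+\tfrac12U+V_1,\qquad B_x=U+V_x\quad(2\le x\le b),\qquad B_*=\phi q+(1-\phi)e_*.\tag{7}$$

*Margins.* Let $\varsigma$ be the least nonzero singular value of $V$, and let $z$ be a label of its block. Choose $s$ supported on the block, with sum zero and $Vs=e_z-\mathbf 1/b$. Then $\|s\|\le1/\varsigma$. We have $B_xs=(Vs)_x$ inside the block, and $B_xs=0$ for all other $x$, including $\varnothing$. Hence $\lambda_{iz}\ge\varsigma/2$.

For agent 1, use agent 2's matrix and solve $V^\top s=e_z-\mathbf 1/b$ in the same way. Then subtract a constant on the block so that $\mu\cdot s=0$. Now $\|s\|\le3/\varsigma$. Her belief given $y$ assigns $s$ the mean $\phi\,\nu\cdot s+(V^\top s)_y$ if $y$ is in the block. It assigns the mean $\phi\,\nu\cdot s$ for every other $y$, including $\varnothing$. Hence $\lambda_{1z}\ge\varsigma/6$.

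For a singleton and any agent, $s=e_*$ gives a margin of at least $(1-\phi)(1-q_*)\ge1/2$.

*Invertibility.* The matrix $\mathbf B$ with rows (7) equals $\mathbf G+vq^\top$ for some vector $v$. Here $\mathbf G$ is block diagonal, with blocks $\mu\mathbf 1^\top+V$ and entries $1-\phi$ on singletons. If $\mathbf Bs=0$, then $q^\top s=q^\top\mathbf Bs=0$, so $\mathbf Gs=0$. Summing over a block shows that $s$ has sum zero there, so $Vs=0$ and $s=0$. Agent 1's matrix is $\operatorname{diag}(q)^{-1}\mathbf B^\top\operatorname{diag}(q)$, with $\mathbf B$ that of agent 2, so it is invertible too.

*Fact-checking.* In both families below, (7) shows that each observation is the unique most likely value of $Y$. Honest work is therefore strictly more accurate than lying or guessing, and fact-checking at a large enough scale is truthful.

**Reduction to Lemma 8.** The coordinates $k$ are the pairs (agent $i\ge2$, block), and $\theta_k$ selects one of two matrices $V^+$ and $V^-$. We use the first $n$ rounds as data. Let $D_0$ consist of the policy's randomness, the true labels, and all observations in rounds with a singleton label. Let $D_k$ consist of agent $i$'s observations in the rounds whose true label lies in the block.

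Within a block, every $p_i(x\mid y)$ is at least $1/12$. If the labels of the block have probability $q_0$ each, bounding KL by $\chi^2$ shows that the divergence in Lemma 8 is at most
$$Cnq_0\|V^+-V^-\|_{\max}^2.\tag{8}$$
In both families $K\ge Nd/16$, so $\log(1/\omega)\ge\kappa L$.

A general reward $r(X_{-i})$ enters (1) only through $\mathbb E[r(X_{-i})\mid Y]$. This function of $Y$ is the same under $\theta$ and $\theta^k$ when $k$ belongs to agent $i$. So in comparing these two instances we may treat her rewards as functions of $Y$.

We may assume that the policy is $\varepsilon$-safe on the whole family. Let $G_\theta$ be any event allowed in the definition of $\mathcal R_T$.

**Part 1.** Take $b=2$, with $\lfloor d/2\rfloor$ blocks and uniform $q$. Put
$$V^\pm=\alpha_\pm\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\alpha_-=3\lambda,\qquad\alpha_+=3\lambda+h,\qquad h=\min\{\lambda,\ \kappa_1\sqrt{dL/T}\}.$$
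Here $\varsigma=2\alpha_\pm\ge6\lambda$, so the instances lie in $\mathcal P(\rho,\lambda)$ when $\lambda_0$ is small. For a small universal $\kappa_1$, (8) shows that Lemma 8 applies with $n=T$ and $F_\theta$ the event that all rounds are safe.

Let $r$ be a reward for the first label of a block that is feasible under both $V^+$ and $V^-$. Write $g=e_1-e_2$. By (7),
$$B_1^+=\tfrac12q+\tfrac12B_2^++\tfrac32\alpha_+g.$$
Thus $c\le B_1^+r\le c/2+\frac32\alpha_+g\cdot r$, which gives $g\cdot r\ge c/(12\lambda)$. Since $B_1^-=B_1^+-hg$ and $B_1^-r\ge c$, we obtain
$$B_1^+r-c\ge\frac{hc}{12\lambda}.$$

So if $\theta_k=+$, then on $G_\theta\cap F_{\theta^k}$ coordinate $k$ contributes at least $hc/(12\lambda d)$ in each round in which its agent is not verified. A verified round costs $A\ge c$, which exceeds the sum of these amounts over her blocks. For the $\theta$ given by Lemma 8,
$$\mathbb E_\theta[\mathrm{Reg}_T\mid G_\theta]\ge\frac K{16}\cdot\frac{Thc}{12\lambda d}\ge\kappa\,cN\min\{T,\sqrt{dTL}/\lambda\}.$$

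We also check the claim made in Section 4.3. In this family $\mathbf B$ is doubly stochastic, so it fixes $\mathbf 1$ and preserves $\mathbf 1^\perp$, where it agrees with $\mathbf G$. Each $2\times2$ block of $\mathbf G$ has determinant $3\alpha_\pm/2$ and Frobenius norm at most 1. Hence $\|\mathbf B^{-1}\|_2\le1/\lambda$.

**Part 2.** Take $b=3$, with $\lfloor d/3\rfloor-1$ blocks whose labels have probability $\rho$ each. The remaining labels, at least three in number, are singletons and share the remaining mass equally. Put
$$V^+=\alpha\begin{pmatrix}2&-1&-1\\4&5&-9\\-6&-4&10\end{pmatrix},\qquad V^-=\alpha\begin{pmatrix}2&-1&-1\\-6&10&-4\\4&-9&5\end{pmatrix}.$$
Choose $\alpha$ to be a universal multiple of $\lambda$ such that $\varsigma\ge6\lambda$. For small $\lambda_0$, the instances lie in $\mathcal P(\rho,\lambda)$.

By (7), the belief $B_1$ is the same under both matrices, and
$$B_1=\tfrac12q+\tfrac14B_2^++\tfrac14B_3^-.$$
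A reward for label 1 that is feasible under both would satisfy $c\le B_1r\le c/2$. So no such reward exists.

Let $n=\min\{T-1,\lfloor\kappa_1\tau\rfloor\}$, and let $F_\theta$ be the event that the first $n+1$ rounds are safe. This event is determined by the first $n$ rounds. By (8), Lemma 8 applies for a small universal $\kappa_1$.

On $G_\theta\cap F_{\theta^k}$, the agent of coordinate $k$ is verified in all of these $n+1$ rounds. Each agent has $K/(N-1)$ coordinates. Therefore, for some $\theta$,
$$\mathbb E_\theta[\mathrm{Reg}_T\mid G_\theta]\ge A(n+1)\frac{N-1}{16}\ge\kappa\,AN\min\{T,\tau\}.$$

**The matching bounds.** If $T\le\tau$, part 2 is of order $NAT$. If $T>\tau$, then $T\ge dL/\lambda^2$, and the two parts add up to order $N(A\tau+c\sqrt{dTL}/\lambda)$. Theorem 4 with $t_0=\lceil\tau\rceil$ matches both cases.

For any $d\ge2$, the condition $T\ge(A/c)^2\tau/(\rho d)$ says that $A\tau\le c\sqrt{dTL}/\lambda$, and it implies $T\ge\tau$. So part 1 alone matches Theorem 4 in this range. ∎

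### A.6 Proof of Proposition 6

Suppose $\lambda_{iz}=0$. Then $B_z$ is a mixture of the other beliefs, so every feasible reward has $B_zr=c$.

Form $p_h$ by mixing the conditional law of $X_{-i}$ given $X_i=z$ with the unconditional law of $X_{-i}$, giving the latter weight $h>0$. Under $p_h$, such a reward has conditional mean $(1-h)c+hB_\varnothing r<c$. So no reward for $(i,z)$ is feasible under both laws.

Let $F'$ be the event that the first $T$ rounds are safe for $p_h$. For small $h$, we have $\mathbb P_p(F')\ge1-\varepsilon-Th$. For any allowed event $G$, agent $i$ is verified in all $T$ rounds on $G\cap F'$. This intersection has probability at least $1-2\varepsilon-Th$. Let $h\to0$. ∎

### A.7 Proof of Theorem 7

Write $\Lambda=\log(1/\varepsilon)$ in case (a) and $\Lambda=\log\log T$ in case (b). In both cases $\Lambda\to\infty$ and $\Lambda=o(T)$. Fix a small $\delta>0$. In this section, implied constants may depend on $p$, $N$, $d$, $c$ and $A$.

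#### The upper bounds

Use the event $G$ of Section A.4, whose construction also covers $j^*=\infty$. The immature stages cost $O(\Lambda)=o(\sqrt{T\Lambda})$. By (5), the mature stages with $2^j\le\delta T$ cost $O(\delta^{1/4}\sqrt{T\Lambda})$.

Consider the remaining stages up to round $T$. Uniformly over them, $\ell_j\sim\Lambda$, $\beta\sim\Lambda$ and $M_j\to\infty$. On $G$, uniformly over their checkpoints $t$,
$$n_x\ge(1-o(1))t\pi_x,\qquad\eta_x\to0,\qquad\hat B_x\to B_x.$$

Take $s=r^*+\delta cu/\lambda_z$, with $r^*$ and $u$ from Lemma 1. Then $(B_z-B_x)s\ge c-c_x+\delta c$ for $x\ne z$, while every $w_x(s)\to0$. So part 2 of Lemma 3 applies for large $T$. By Cauchy–Schwarz,
$$w_z(s)\le\sqrt{\frac{2\beta}{n_z}\sum_y(\hat B_{zy}+\eta_z)(s_y-B_zs)^2}\le\Big(\sigma_z+\frac{\delta c}{\lambda_z}+o(1)\Big)\sqrt{\frac{2\Lambda}{t\pi_z}}.$$

Let $\xi$ be the least number with $B_z-\hat B_z\in\xi\mathcal K_z$. By Lemma 2, on $G$,
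$$\xi^2\le\frac{n_z\|B_z-\hat B_z\|^2+n_z\operatorname{KL}(\hat B_z\|B_z)}{\ell_j}.$$
Hence $\mathbb E[\xi^2\mid G]\le\frac43m/\ell_j\to0$.

A round $t$ in these stages uses a checkpoint at time $(1-o(1))t$. By part 1 of Lemma 3, its expected regret given $G$ is at most
$$\big(W(p)+O(\delta)+o(1)\big)\sqrt{2\Lambda/t}.$$
Sum over $t$ using $\sum_{t\le T}t^{-1/2}\le2\sqrt T$, and let $\delta\to0$.

#### The lower bound in (a)

Fix $(i,z)$ with $\sigma_z>0$, and put
$$\psi(X)=\mathbf 1\{X_i=z\}\big(r^*(X_{S_i})-c\big).$$
Under $p$, this has mean zero and variance $\pi_z\sigma_z^2$. For small $h>0$, define $p_h=(1-h\psi)p$.

Let $r$ be feasible under $p$. By Lemma 1, its mean under $p_h$ given $X_i=z$ is
$$B_zr-h\operatorname{Cov}_{B_z}(r^*,r)\le B_zr-h\sigma_z^2.$$
So a reward that is feasible under both laws has $B_zr-c\ge h\sigma_z^2$.

Fix an integer $K$, and let $n=n_k=\lceil kT/K\rceil$ for some $1\le k\le K$. Take
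$$h=(1-\delta)\sqrt{\frac{2\Lambda}{n\pi_z\sigma_z^2}}\longrightarrow0.$$
Under $p$, the log-likelihood ratio $-\sum_{t\le n}\log(1-h\psi(X_t))$ has mean $((1-\delta)^2+o(1))\Lambda$ and variance $O(\Lambda)$. It is therefore at most $(1-\delta)\Lambda$ with probability $1-o(1)$. Changing measure gives
$$\mathbb P_p(\text{some round up to }n\text{ is unsafe for }p_h)\le o(1)+e^{(1-\delta)\Lambda}\varepsilon=o(1).$$

Take a union bound over $i$, $z$ and $k$. With probability $1-o(1)$, for every $k$, each round up to $n_k$ has regret at least $(1-\delta)W(p)\sqrt{2\Lambda/n_k}$. Verified agents cause no exception, since their share of this bound is eventually less than $A$. Thus, with probability $1-o(1)$,
$$\mathrm{Reg}_T\ge(1-\delta-o(1))\,W(p)\sqrt{2T\Lambda}\cdot K^{-1/2}\sum_{k\le K}k^{-1/2}.$$
Regret is nonnegative on $F_p$, so the same bound holds for $\mathcal R_T(p)$. Let $K\to\infty$ and $\delta\to0$.

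#### The lower bound in (b)

Draw $p$ uniformly from $\Delta(\mathcal Y^N)$. Let $\mathcal F_t$ be generated by the policy's randomness and the first $t$ rounds. Fix $(i,z)$, and write $B=B_{iz}$ and $\pi=\pi_{iz}$.

Given $\mathcal F_t$, the vector $B$ is Dirichlet with mean $\bar B_t$ and total parameter $n_t$, where $n_t$ is a constant plus the number of times agent $i$ has seen $z$. The same is true at bounded stopping times. Write
$$\bar\sigma_t(r)=\operatorname{sd}_{\bar B_t}(r),\qquad\|v\|_t^2=\sum_yv_y^2/\bar B_{ty}.$$
Almost surely, $B$ has full support and $n_t\sim\pi t$. By the law of the iterated logarithm, $\|\bar B_t-B\|=O(\sqrt{\log\log t/t})$. In particular, $\bar\sigma_t(r)/\operatorname{sd}_B(r)\to1$ uniformly over nonconstant $r$.

*Step 1: two posterior estimates.* The Dirichlet covariance formula gives
$$\operatorname{Var}(Br\mid\mathcal F_t)=\frac{\bar\sigma_t(r)^2}{n_t+1}.\tag{9}$$
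Next, let $x\to\infty$ with $x=o(\sqrt t)$. Then almost surely, uniformly over nonconstant $r$,
$$\mathbb P\Big((B-\bar B_t)r\le-\frac{x\,\bar\sigma_t(r)}{\sqrt{n_t}}\ \Big|\ \mathcal F_t\Big)\ge e^{-(1+o(1))x^2/2}.\tag{10}$$

To prove (10), note that the posterior mean of $\|B-\bar B_t\|_t^2$ is $(m-1)/(n_t+1)$. So the ball $\|B-\bar B_t\|_t\le\sqrt{2m/n_t}$ has posterior mass at least $1/2$. Translate it by $-(x+\sqrt{2m})v/\sqrt{n_t}$, where
$$v_y=\frac{\bar B_{ty}(r_y-\bar B_tr)}{\bar\sigma_t(r)}.$$
We have $\sum_yv_y=0$, $\|v\|_t=1$ and $v\cdot r=\bar\sigma_t(r)$. Hence the translated ball lies inside the event in (10).

For displacements $v'=o(1)$ with sum zero, the log-density at $\bar B_t+v'$ is a constant minus $(1+o(1))n_t\|v'\|_t^2/2+o(1)$. The translation therefore multiplies the density by at least $e^{-(1+o(1))x^2/2}$, which proves (10).

*Step 2: cheap rewards are rare.* Let $T_j=(j!)^4$, so that $\log\log T_j\sim\log j$. For large $j$, the windows $I_j=[\delta T_j,T_j)$ are disjoint. Call $t\in I_j$ *cheap* if for round $t+1$ the policy announces a nonconstant reward $r$ for $(i,z)$ with
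$$\bar B_tr-c<(1-2\delta)\,\bar\sigma_t(r)\sqrt{2\log j/n_t}.$$
Let $C_j$ be the event that $I_j$ contains a cheap time. Let $\zeta_j$ be the first such time, or $T_j$ if there is none, and put $\mathcal G_j=\mathcal F_{\zeta_j}$. On $C_j$, let $r_j$ be the corresponding reward, and set
$$x_j=\bar\sigma_{\zeta_j}(r_j)\sqrt{2\log j/n_{\zeta_j}},\qquad E_j=C_j\cap\{Br_j<c-\delta x_j\}.$$
By (10) with $x=(1-\delta)\sqrt{2\log j}$, almost surely for all large $j$,
$$\mathbb P(E_j\mid\mathcal G_j)\ge\mathbf 1_{C_j}\,j^{-(1-\delta)}.\tag{11}$$

On $F_p\cap C_j$ we have $Br_j\ge c$. Since $\zeta_{j+1}/\zeta_j\ge\delta j^4$, the law of the iterated logarithm gives $(\bar B_{\zeta_{j+1}}-B)r_j=o(x_j)$. So eventually $\bar B_{\zeta_{j+1}}r_j\ge c-\delta x_j/2$. By (9) and Chebyshev's inequality, almost surely on $F_p$,
$$Z_j:=\mathbb P(E_j\mid\mathcal G_{j+1})=O(j^{-4}),$$
with a random implied constant.

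For $\mathcal G_{j+1}$-measurable variables $Z_j\in[0,1]$, convergence of $\sum_jZ_j$ implies convergence of $\sum_j\mathbb E[Z_j\mid\mathcal G_j]$ almost surely. Indeed, if we stop when $\sum_jZ_j$ first exceeds $M$, the stopped sum of conditional expectations has mean at most $M+1$.

Together with (11), this shows that $\sum_j\mathbf 1_{C_j}j^{-(1-\delta)}<\infty$ almost surely on $F_p$. Hence the set of $j$ for which $C_j$ occurs has density zero on $F_p$.

*Step 3: regret.* By Fubini's theorem, for almost every $p$ the conclusion of Step 2 holds $\mathbb P_p$-almost surely for all $(i,z)$ and all small rational $\delta$. Fix such a separated $p$ with full support, and such a $\delta$. By bounded convergence, there is a subsequence of $j$ along which $\mathbb P_p(F_p\cap C_j)\to0$ for all $(i,z)$ simultaneously.

On $F_p\setminus C_j$, a reward $r$ announced at a time $t\in I_j$ is feasible. It is therefore nonconstant, with $\operatorname{sd}_B(r)\ge\sigma_{iz}$. It is not cheap, so by Cauchy–Schwarz,
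$$Br-c\ge\bar\sigma_t(r)\Big((1-2\delta)\sqrt{2\log j/n_t}-\|B-\bar B_t\|_t\Big).$$
By Kolmogorov's maximal inequality, $\max_{t\in I_j}\|B-\bar B_t\|_t=O_{\mathbb P}(T_j^{-1/2})$, which is negligible against the first term.

Thus, on $F_p$ and outside an event of vanishing probability, every $t\in I_j$ contributes regret at least $(1-3\delta)W(p)\sqrt{2\log j/t}$. As before, verified agents cause no exception. Every allowed event $G$ has probability at least $3/4$, so along the subsequence
$$\mathcal R_{T_j}(p)\ge\big((1-3\delta)(1-\sqrt\delta)-o(1)\big)\,2W(p)\sqrt{2T_j\log\log T_j}.$$
Letting $\delta\to0$ completes the proof. ∎
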